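\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{question}{Question}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Painting Squares with Fewer than $\Delta^2-1$ Shades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that the square of a connected non-Moore graph $G$ with maximum degree $\Delta\ge3$ has paint number, and even Alon--Tarsi number, at most $\Delta^2-1$. For large $\Delta$ we lower this bound to $\Delta^2-2$; this requires showing that no graph of large degree has diameter two and defect two. We also show that cliques are the only obstacle to saving many more colors. The Alon--Tarsi number of $G^2$ is at most $\max\{\omega,\Delta^2-\sqrt\Delta/5\}$ and at most $\max\{\lceil(\Delta^2+1+\omega)/2\rceil,\Delta^2-c\Delta\}$, where $\omega=\omega(G^2)$ and $c>0$ is an absolute constant.
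\end{abstract}

\section{Introduction}

If $G$ has maximum degree $\Delta$, then its square has maximum degree at most $\Delta^2$, so $\Delta^2+1$ colors suffice for $G^2$. This many are needed for the \emph{Moore graphs}, which have diameter two and $\Delta^2+1$ vertices. For $\Delta\ge3$ these can exist only if $\Delta\in\{3,7,57\}$~\cite{HS}, and no graph of diameter two has exactly $\Delta^2$ vertices~\cite{EFH}. Cranston and Kim~\cite{CK} conjectured that lists of size $\Delta^2-1$ suffice for all other connected graphs. Cranston and Rabern proved this for the paint number $\chi_p$ and for the Alon--Tarsi number $\AT$, which satisfy $\omega\le\chi\le\chi_\ell\le\chi_p\le\AT$.

\begin{thmA}[Cranston and Rabern~\cite{CR}]
If $G$ is connected, has maximum degree $\Delta\ge3$, and is not a Moore graph, then $\AT(G^2)\le\Delta^2-1$.
\end{thmA}

This is still the best general bound in the 2026 edition of Cranston's survey~\cite{survey}, which records the following question, arising from discussion with Goddard.

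\begin{question}[\cite{survey}]\label{q}
Given $t$, does every graph $G$ of sufficiently large maximum degree $\Delta$ satisfy $\omega(G^2)\le\Delta^2-t$? Does the same bound hold for $\chi$, $\chi_\ell$, $\chi_p$, and $\AT$?
\end{question}

The case $t=2$ already requires excluding graphs of diameter two on $\Delta^2-1$ vertices, which are said to have \emph{defect two}. Miller, Nguyen, and Pineda-Villavicencio~\cite{MNP} conjectured that none exists for $\Delta\ge6$, and proved this in various cases. Conde and Gimbert~\cite{CG} verified it for $6\le\Delta\le49$. Garbe~\cite{Garbe} recently showed that the defect tends to infinity with the degree for diameters three and five, but his results do not cover diameter two.

We prove the defect two conjecture for all large $\Delta$, and answer every part of Question~\ref{q} for $t=2$. For each larger $t$, we show that the five parts of the question are equivalent.

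\begin{mainthm}
There are constants $c>0$ and $\Delta_0$ such that if $G$ has maximum degree $\Delta\ge\Delta_0$ and $\omega=\omega(G^2)$, then
\begin{enumerate}
\item[(a)] $\AT(G^2)\le\Delta^2-2$;
\item[(b)] $\AT(G^2)\le\max\{\omega,\ \Delta^2-\sqrt\Delta/5\}$;
\item[(c)] $\AT(G^2)\le\max\{\lceil(\Delta^2+1+\omega)/2\rceil,\ \Delta^2-c\Delta\}$.
\end{enumerate}
Hence the same bounds hold for $\chi_p(G^2)$.
\end{mainthm}

Wegner~\cite{Wegner} conjectured that $\chi(G^2)$ and $\omega(G^2)$ have the same maximum over all graphs of maximum degree $\Delta$. When $\Delta-1$ is a prime power, the incidence graph of a projective plane has $\omega(G^2)=\Delta^2-\Delta+1$. So the saving $c\Delta$ in (c) has the best possible order. For large $\Delta$ of this form, (c) also shows that the maxima of $\AT(G^2)$ and $\omega(G^2)$ fall short of $\Delta^2+1$ by amounts that agree up to a constant factor.

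To our knowledge, (a) is new even with $\omega$ in place of $\AT$, and (b) is new even for $\chi$. For $\chi$, part (c) follows from work of Reed~\cite{Reed}, whose separate treatment of sparse neighborhoods and near-cliques we follow. His random coloring procedure does not apply to $\chi_p$ or $\AT$. In its place we use the deletion operations of Bernshteyn and Lee~\cite{BL} and of Zhou, Zhu, and Zhu~\cite{ZZZ}. Earlier bounds of this kind that save many colors assume bounded chromatic number or girth at least five~\cite{BL,BZ}, and squares of graphs of large degree have neither property.

Section~\ref{prelims} contains definitions and tools. Section~\ref{mainproof} proves the Main Theorem, using three reducibility lemmas that are proved in Section~\ref{lemmas} and a clique bound that is proved in Section~\ref{cliques}. At the end we discuss what remains open.

\section{Preliminaries}\label{prelims}

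Throughout, $\Delta$ is sufficiently large. Following~\cite{CR}, two vertices of $G$ are \emph{linked} if they are adjacent in $G^2$. An \emph{antimatching} is a set of disjoint pairs of nonadjacent vertices. The vertices missed by a maximal antimatching form a clique.

For a graph $H$, let $P_H=\prod_{uv\in E(H)}(x_u-x_v)$. Given $f:V(H)\to\Z$, we call $H$ \emph{$f$-AT} if $P_H$ has a monomial, with nonzero coefficient, in which each $x_v$ has degree less than $f(v)$. For positive $f$, this says that $P_H$ is not in the ideal $I_f$ generated by the powers $x_v^{f(v)}$. The property is preserved by deleting edges and by increasing $f$. The least constant $k$ such that $H$ is $k$-AT is $\AT(H)$. This agrees with the definition by orientations~\cite{AT}, and Schauz~\cite{Schauz} proved that $\chi_p(H)\le\AT(H)$.

Part (i) of our first lemma is standard, and part (ii) is from~\cite{ZZZ}.

\begin{lemma}\label{ops}
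A graph $H$ is $f$-AT in each of the following situations.
\begin{enumerate}
\item[(i)] For some $C\subseteq V(H)$, the graph $H-C$ is $f$-AT and $H[C]$ is $f_C$-AT, where $f_C(v)=f(v)-|N(v)\setminus C|$.
\item[(ii)] For some edge $uv$, the graph $H-uv$ is $f'$-AT, where $f'(v)=f(v)-f(u)$ and $f'=f$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the terms of $P_H$ of least total degree in the variables outside $C$ sum to $\pm P_{H-C}P_{H[C]}\prod_{v\in C}x_v^{|N(v)\setminus C|}$. For (ii), note that $x_v-x_u$ divides $x_v^{f(u)}-x_u^{f(u)}$. So if $P_H\in I_f$, then $x_v^{f(u)}P_{H-uv}\in I_f$, and hence $P_{H-uv}\in I_{f'}$.
\end{proof}

To \emph{delete} $v$ while \emph{saving} a set $S\subseteq N(v)$, we remove $v$ and decrease $f$ by 1 on $N(v)\setminus S$. This move is \emph{legal} if $f(v)>\sum_{u\in S}f(u)$; when $S$ is empty, the condition is $f(v)\ge1$. Induction, using (i) once and (ii) $|S|$ times for each move, gives the following.

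\begin{cor}\label{delete}
If all vertices of $H$ can be removed by legal moves, starting from $f$, then $H$ is $f$-AT.
\end{cor}

We also need the coefficient formula; see, for example, Karasev and Petrov~\cite{KP}.

\begin{thmB}
Let $L(v)$ be finite nonempty sets of rationals, and let $Q$ be a rational polynomial in the variables $x_v$ of degree at most $\sum_v(|L(v)|-1)$. The coefficient of $\prod_vx_v^{|L(v)|-1}$ in $Q$ is
\[\sum_{\varphi\in\prod_vL(v)}\frac{Q(\varphi)}{\prod_v\prod_{b\in L(v)\setminus\{\varphi(v)\}}(\varphi(v)-b)}.\]
\end{thmB}

We use the following standard facts~\cite{AS}. A sum of $n$ independent variables with values in $[-1,1]$ deviates from its mean by at least $a$ with probability at most $2e^{-a^2/2n}$. A sum of independent indicators with mean $\mu$ deviates by at least $\mu/2$ with probability at most $2e^{-\mu/12}$. We call these the Chernoff bounds. The Local Lemma says that finitely many bad events can all be avoided if each has probability at most $p$, each is mutually independent of all but $d$ others, and $ep(d+1)\le1$.

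Finally we examine large cliques in $G^2$. Let $p(y,z)$ be the number of paths of length 1 or 2 in $G$ between distinct vertices $y$ and $z$, and let $p(y,y)=1$. At most $\Delta^2$ such paths start at any vertex. If $y$ and $z$ are distinct and nonadjacent, then
\begin{equation}\label{commute}
\sum_{y'\in N_G(y)}p(y',z)=\sum_{z'\in N_G(z)}p(y,z'),
\end{equation}
since both sides count the walks of length 2 or 3 from $y$ to $z$.

Let $K$ be a clique of $G^2$ with $|K|=\Delta^2+1-s$. For each vertex $y$, put $j(y)=\Delta-|N_G(y)\cap K|$. If $v\in K$ and $d_G(v)=\Delta$, then counting paths from $v$ to $K$ gives
\begin{equation}\label{count}
j(v)+\sum_{y\in N_G(v)}j(y)+\sum_{z\in K}\bigl(p(v,z)-1\bigr)=s.
\end{equation}
A vertex linked to more than $\Delta^2-\Delta$ others has degree $\Delta$, so \eqref{count} holds for all $v\in K$ when $s<\Delta$. Let $W$ be the set of vertices outside $K$ with a $G$-neighbor in $K$. Call $v\in K$ \emph{interior} if $j(v)=0$. An interior vertex is linked only to vertices of $K\cup W$.

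\begin{lemma}\label{rigid}
Suppose that $s<\Delta/100$.
\begin{enumerate}
\item[(i)] We have $j(y)\le s$ for all $y\in K\cup W$, and $|W|\le2s$. All but at most $|K|/99$ vertices of $K$ are interior.
\item[(ii)] If $s\le\sqrt\Delta/2$, then every interior vertex is linked to all of $W$.
\item[(iii)] If $s\le\sqrt\Delta/2$, then each $u\in W$ that is unlinked to some vertex of $K$ is unlinked to at least $2s$ vertices of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on $j$ follows from \eqref{count}. Summing \eqref{count} over $K$ gives $(\Delta-s)\sum_{y\in K}j(y)\le s|K|$. So at most $s|K|/(\Delta-s)\le|K|/99$ edges of $G$ leave $K$. Each vertex of $W$ meets at least $\Delta-s$ of them, so $|W|\le2s$.

(ii) Suppose that an interior vertex $y$ is unlinked to $w\in W$, and let $v\in N_G(w)\cap K$. Apply \eqref{commute} to $y$ and $v$. The left side is at least $\Delta$. The right side has $\Delta$ terms, one of which is $p(y,w)=0$. So $v$ has a neighbor $z$ with $p(y,z)\ge2$. Since $y$ is linked to at least $\Delta^2-s$ vertices, there are at most $s$ such vertices $z$. Each has at most $s+1$ common neighbors with $w$ in $K$, by \eqref{count} applied to one of these common neighbors. There are at least $\Delta-s$ choices for $v$, so $\Delta-s\le s(s+1)$, a contradiction.

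(iii) Suppose that $u$ is unlinked to $x\in K$, but is linked to more than $\Delta^2-3s$ vertices of $K$. Then at most $3s$ vertices $z$ have $p(u,z)\ge2$. Also, $u$ has $\Delta$ neighbors in $K\cup W$, since otherwise at most $\Delta^2-\Delta$ paths go from $u$ to $K$.

By \eqref{count}, $x$ has at least $\Delta-s$ interior neighbors $y$. Apply \eqref{commute} to $y$ and $u$. The right side is at least $\Delta$, by (ii), and the left side contains the term $p(x,u)=0$. So $y$ has a neighbor $z$ with $p(z,u)\ge2$. Each such $z$ has at most $p(x,z)\le s+1$ common neighbors with $x$. Thus $\Delta-s\le3s(s+1)$, a contradiction.
\end{proof}

\section{Proof of Main Theorem}\label{mainproof}

Write $D=\Delta^2$. Parts (b) and (c) both come from the next theorem.

\begin{thm}\label{core}
Let $t$ be an integer with $1\le t\le10^{-8}\Delta$, and let $k=D+1-t$. If $\omega(G^2)\le k<\AT(G^2)$, then $\omega(G^2)>D+1-2t$ and $t>\sqrt\Delta/4$.
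\end{thm}

\begin{proof}[Proof of the Main Theorem]
Take $c=10^{-9}$. Let $k$ be the integer part of the bound in (b) or (c), and put $t=D+1-k$. Then $k\ge\omega$ and $t\le10^{-8}\Delta$. Since always $\AT(G^2)\le D+1$, we may assume that $t\ge1$. In (b) we have $t\le\sqrt\Delta/4$, and in (c) we have $\omega\le D+1-2t$. Either way, Theorem~\ref{core} gives $\AT(G^2)\le k$. Part (a) follows from (b) and Theorem~\ref{clique}, which states that $\omega\le D-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $H$ be a minimal induced subgraph of $G^2$ that is not $k$-AT. By Lemma~\ref{ops}(i), no nonempty set $C\subseteq V(H)$ is \emph{reducible}, meaning that $H[C]$ is $f_C$-AT for
\[f_C(v)=k-|N_H(v)\setminus C|\ \ge\ d_{H[C]}(v)+1-t.\]
In particular, $H$ has minimum degree at least $k$. So each $v\in V(H)$ has $d_G(v)=\Delta$, and
\begin{equation}\label{waste}
\text{any $q$ paths of length 1 or 2 from $v$ in $G$ have at least $q-t$ distinct ends in $H$.}
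\end{equation}
Let $K$ be a maximum clique of $H$, and define $s$, $j$, and $W$ as in Section~\ref{prelims}. We show that the first two cases below are impossible, and that the third gives the conclusion.

\medskip\noindent\textbf{Case 1: $s\ge D/100$.}

Let $\gamma=1/400$. For $x\in V(H)$, let $C$ be the set of $z\in N_H(x)$ with $|N_H(x)\setminus N_H(z)|<\gamma D$. Suppose that $|C|>k-\gamma D$, and let $m=\lfloor\gamma D\rfloor+t$. Then $f_C\ge|C|-m$. If $H[C]$ has an antimatching of size $m$, then $C$ is reducible by Lemma~\ref{anti}. Otherwise $C$ contains a clique of size at least $|C|-2m\ge D-3\gamma D-3t>|K|$. Both are impossible.

So each $x$ has at least $\gamma D$ neighbors $z$ in $H$ with $|N_H(x)\setminus N_H(z)|\ge\gamma D$. Now $H$ is $k$-AT by Lemma~\ref{sparse}, a contradiction.

\medskip\noindent\textbf{Case 2: $\Delta/100\le s<D/100$.}

Call a vertex of $H-K$ \emph{near} if it is unlinked to at most $|K|/10$ vertices of $K$, and \emph{far} otherwise. We first show that fewer than $4t$ vertices are near.

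Suppose not. Since $K$ is a maximum clique, $K$ and the near vertices together contain an antimatching of size $2t$; let $Y$ be its vertex set. Let $X$ consist of the vertices of $K\setminus Y$ that are unlinked to at most $t$ vertices of $Y$. By counting unlinked pairs, $r:=|X|\ge0.6|K|-4t$. For $C=X\cup Y$, we have $f_C\ge r+2t$ on $X$ and $f_C\ge r-|K|/10-t\ge2t+\lceil r/2\rceil$ on $Y$. So $C$ is reducible by Lemma~\ref{anti}, a contradiction.

Next we find a number $\sigma\ge\Delta/100$ and a set $Z^*$ of far vertices such that
\begin{equation}\label{star}
|Z^*|\le2\sigma|K|/\Delta,\quad\text{and at least $|K|/100$ vertices of $K$ have at least $\sigma/10$ neighbors in $Z^*$,}
\end{equation}
where neighbors are taken in $H$. Call a vertex $y$ of $G$ \emph{rich} if $j(y)\le\Delta/2$, and \emph{poor} otherwise. At most $2|K|$ vertices are rich. By \eqref{count}, each vertex of $K$ has at most $2s/\Delta\le\Delta/50$ poor $G$-neighbors.

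\emph{Case 2.1: At least $|K|/100$ vertices of $K$ are poor.} Each of these has more than $\Delta/2$ $G$-neighbors outside $K$. Of those, at most $\Delta/50$ are poor, at most $t$ are outside $H$, and fewer than $4t$ are near. So \eqref{star} holds with $\sigma=\Delta$ and with $Z^*$ the set of rich far vertices.

\emph{Case 2.2: Fewer than $|K|/100$ vertices of $K$ are poor.} Call $z\notin K$ \emph{strong} if it is linked to at least $\Delta/2$ vertices of $K$. This holds whenever $z$ is rich or has a rich $G$-neighbor. Each $v\in K$ has between $s-t$ and $s$ neighbors in $H-K$. Let $I$ be the number of edges of $H$ from $K$ to strong vertices, and let $e$ be the sum of $j(v)$ over all rich $v\in K$. In $G$ there are at least $e\Delta/2$ paths $v'vy$ with $v',v\in K$, with $v$ rich, and with $y\notin K$. Each ends at a strong vertex, so \eqref{waste} gives $I\ge e\Delta/2-t|K|$.

Now consider the edges $vz$ of $H$ with $v\in K$, $z\notin K$, and $z$ not strong. At most $s|K|/100$ of them have $v$ poor. If $v$ is rich, then $G$ has a path $vyz$ with both $y$ and $z$ poor. At most $e\Delta$ such paths have $y\notin K$. Each poor $y\in K$ is the middle of at most $(\Delta/2)(2s/\Delta)=s$ such paths. Hence
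\[(s-t)|K|\ \le\ I+s|K|/50+e\Delta\ \le\ 3I+s|K|/50+2t|K|.\]
Let $Z^*$ be the set of strong far vertices. Since $t\le10^{-6}s$, at least $I-4t|K|\ge s|K|/4$ edges of $H$ join $K$ to $Z^*$. So at least $|K|/8$ vertices of $K$ have at least $s/8$ neighbors in $Z^*$. Also $|Z^*|\le s|K|/(\Delta/2)$. Thus \eqref{star} holds with $\sigma=s$.

In either subcase, form $Z$ by keeping each vertex of $Z^*$ independently with probability $\Delta/(400\sigma)$. By Markov's inequality, $|Z|\le|K|/100$ with probability at least $1/2$. By the Chernoff bounds, with probability $1-o(1)$ each of the vertices of $K$ counted in \eqref{star} has at least $\Delta/8000$ neighbors in $Z$. When both events occur, Lemma~\ref{seeds} gives a reducible set, a contradiction.

\medskip\noindent\textbf{Case 3: $s<\Delta/100$.}

Let $W'=W\cap V(H)$. By Lemma~\ref{rigid}(i), each $u\in W'$ has at least $(\Delta-s)(\Delta-s-1)$ paths of length 2 to $K$. So by \eqref{waste} it is linked to at least $0.97|K|$ vertices of $K$. Let $W_1$ consist of the vertices of $W'$ unlinked to at least $2s$ vertices of $K$, and let $W_2=W'\setminus W_1$. Since $2s|W_2|\le4s^2<|K|$, some vertex of $K$ is linked to all of $W_2$. Hence $|W_2|\le s$.

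Take a maximal antimatching in $H[K\cup W_2]$. It has at least $|W_2|/2$ pairs, because $K$ is a maximum clique, and it uses at most $|W_2|$ vertices of $K$. Since $|W'|\le2s$, we can extend it greedily, pairing each vertex of $W_1$ with an unused vertex of $K$ to which it is unlinked. The result has size $m$, where $|W_1|+|W_2|/2\le m\le2s$. Let $Y$ be its vertex set and $X$ the set of interior vertices outside $Y$. Put $C=X\cup Y$ and $r=|X|$, so $r\ge0.98|K|$.

Suppose that $k\ge|K|+|W_2|/2$. All $H$-neighbors of a vertex $x\in X$ lie in $K\cup W'$, so
\[f_C(x)\ \ge\ k-(|K|+|W'|-r-2m)\ \ge\ r+m.\]
On $Y$ we have $f_C\ge r-0.03|K|-t\ge m+\lceil r/2\rceil$. So $C$ is reducible by Lemma~\ref{anti}, a contradiction.

Therefore $k<|K|+|W_2|/2\le D+1-s/2$. This gives $s<2t$, so $\omega(G^2)>D+1-2t$. Since $k\ge|K|$, it also shows that $W_2$ contains some vertex $u$. As $K$ is a maximum clique of $H$, the vertex $u$ is unlinked to some vertex of $K$. Now Lemma~\ref{rigid}(iii) forces $s>\sqrt\Delta/2$, so $t>\sqrt\Delta/4$.
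\end{proof}

\section{Proofs of the reducibility lemmas}\label{lemmas}

In this section all neighborhoods and degrees are taken in the graph $H$ under discussion.

\subsection{A proof via the coefficient formula}

The case $r=0$ of the next lemma is due to Huang, Wong, and Zhu~\cite{HWZ}.

\begin{lemma}\label{anti}
Let $V(H)=X\cup Y$, where $|X|=r$ and $Y$ is the vertex set of an antimatching of size $m$, disjoint from $X$. If $f\ge r+m$ on $X$ and $f\ge m+\lceil r/2\rceil$ on $Y$, then $H$ is $f$-AT.
\end{lemma}

\begin{proof}
We may assume that the pairs $u_1w_1,\ldots,u_mw_m$ of the antimatching are the only nonedges. Split $\{m+1,\ldots,m+r\}$ into sets $A$ and $A'$, each of size at most $\lceil r/2\rceil$. Let $L(x)=[m+r]$ for $x\in X$, let $L(u_i)=[m]\cup A$, and let $L(w_i)=[m]\cup A'$. The polynomial $Q=P_HP_{H[X]}$ has degree
\[r(r-1)+2rm+2m(m-1)=\sum_v(|L(v)|-1).\]

The nonzero terms in Theorem~B come from the proper $L$-colorings $\varphi$ of $H$. In each of these, the clique $X\cup\{u_1,\ldots,u_m\}$ uses all $m+r$ colors, so $\varphi(u_i)=\varphi(w_i)\in[m]$ for all $i$. Thus the colorings are obtained by permuting $[m]$ among the pairs and permuting the other colors on $X$. Neither permutation changes the denominator in Theorem~B. Nor does it change $Q(\varphi)$, in which each difference of two colors occurs to an even power. So all nonzero terms are equal, and $\prod_vx_v^{|L(v)|-1}$ has a nonzero coefficient in $Q$. Some monomial of $P_H$ divides it.
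\end{proof}

\subsection{Proofs via deletion}

\begin{lemma}\label{seeds}
Let $\alpha=10^{-4}$, $D=\Delta^2$, and $1\le t\le\alpha^2\Delta$. Let $K$ be a clique of $H$ with $0.99D\le|K|\le D+1$. Let $Z\subseteq V(H)\setminus K$ have at most $|K|/100$ vertices, each with at most $0.9|K|$ neighbors in $K$. Suppose that at least $\alpha D$ vertices of $K$ each have at least $\alpha\Delta$ neighbors in $Z$. Then there is a set $C$ with $K\subseteq C\subseteq K\cup Z$ such that $H[C]$ is $f$-AT for $f(v)=d_{H[C]}(v)+1-t$.
\end{lemma}

\begin{proof}
Let $K_1$ consist of $\lceil\alpha D\rceil$ vertices of $K$ that each have at least $\alpha\Delta$ neighbors in $Z$. The \emph{cost} of $z\in Z$ is $|N(z)\cap(K\cup Z)|$, which is at most $0.91|K|$. Each vertex of $K_1$ has a \emph{load}, initially 0, and is \emph{free} while its load is at most $|K|/100$. Starting from $Z'=\emptyset$, we apply the following rules until $t$ vertices of $K$ each have at least $t$ neighbors in $Z'$.
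\begin{enumerate}
\item[(R1)] If some $z\in Z\setminus Z'$ has at least $t$ neighbors in $Z'$, add it to $Z'$.
\item[(R2)] Otherwise, if some $z\in Z\setminus Z'$ has at least $2t$ free neighbors, add it to $Z'$ and call it a \emph{seed}. Choose $2t$ of these neighbors as its \emph{helpers}, and add the cost of $z$ to the load of each.
\end{enumerate}

Suppose that we get stuck before reaching the goal. Then at most $t|K|+t|Z|$ edges join $K$ to $Z'$. Next we count the pairs $(z,z')$ in which $z$ is a seed and $z'\in N(z)\cap Z$. Rule (R1) did not apply when $z$ was added. So each seed $z$ is in fewer than $t$ pairs in which $z'$ was added before $z$, and each $z'$ is in at most $t$ pairs in which it was not. Hence there are at most $2t|Z|$ pairs, and the total load is at most
\[2t\,(t|K|+3t|Z|)\le3t^2|K|.\]

Thus at most $300t^2$ vertices of $K_1$ are not free. So at least $\alpha D/2$ free vertices have fewer than $t$ neighbors in $Z'$, and each of these has at least $\alpha\Delta/2$ neighbors in $Z\setminus Z'$. Since (R2) does not apply, $\alpha^2D\Delta/4\le2t|Z|$. This is false, so we do reach the goal.

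Let $X$ consist of $t$ vertices of $K$ that each have at least $t$ neighbors in $Z'$, and let $C=K\cup Z'$. Delete $K_1\setminus X$, then $K\setminus(K_1\cup X)$, then $X$, and finally $Z'$ in the reverse of the order in which it was built. Each vertex of $K_1\setminus X$ saves all the seeds that it helps. At every moment, $f(v)$ equals $1-t$, plus the number of remaining neighbors of $v$, plus the number of times $v$ has been saved.

When $v\in K_1\setminus X$ is deleted, $f(v)\ge|K|-|K_1|-t\ge0.98|K|$. The sum of $f$ over the seeds that it saves is at most its load, which is at most $0.92|K|$. So these moves are legal. Each seed is saved at least $t$ times, and every other vertex has at least $t$ remaining neighbors when it is deleted. So all moves are legal, and Corollary~\ref{delete} applies.
\end{proof}

The next proof follows Bernshteyn and Lee~\cite{BL} in reserving a sparse set $X$ to be deleted last, after its vertices have been saved. A vertex $z$ can save $x$ only if $x$ has lost more neighbors than $z$. The new step is to create this imbalance by biasing the deletion order with random signs.

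\begin{lemma}\label{sparse}
Let $\gamma>0$ and $0<\beta\le\sqrt{\gamma/480}$ be fixed, let $D$ be sufficiently large, and let $1\le t\le\beta\sqrt D$. Suppose that all degrees in $H$ lie between $D+1-t$ and $D$. Suppose also that each vertex $x$ has a set $S(x)$ of at least $\gamma D$ neighbors $z$ with $|N(x)\setminus N(z)|\ge\gamma D$. Then $H$ is $(D+1-t)$-AT.
\end{lemma}

\begin{proof}
Put $M=5\beta\sqrt D$, $L=\lceil\log^2D\rceil$, and $\lambda=D^{0.3}$. We make three rounds of random choices, fixing the outcome of each before starting the next. In every round, each vertex has $D^{O(1)}$ bad events, which are determined by independent choices made within distance 3 of it. By the Chernoff bounds, each bad event will have probability $e^{-\Omega(\log^2D)}$. So the Local Lemma lets us avoid them all.

\emph{Round 1.} Put each vertex in $X$ with probability $3\beta/\sqrt D$. We may assume that $t\le|N(v)\cap X|\le M$ for every vertex $v$.

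\emph{Round 2.} For each $x\in X$ and $i\in[L]$, choose a uniformly random sign $\xi_i(x)\in\{-1,1\}$. Define
\[h_i(w)=\sum_{x\in N(w)\cap X}\xi_i(x)\qquad\text{and}\qquad g_i(x,z)=\sum_{w\in N(x)}h_i(w)-\sum_{w\in N(z)}h_i(w).\]
Let $x\in X$ and $z\in S(x)$. Then $g_i(x,z)$ is a linear form in the signs, and the coefficient of $\xi_i(x)$ is $|N(x)\setminus N(z)|\ge\gamma D$. The sum of the other terms is independent of $\xi_i(x)$ and symmetric about 0. Call $i$ \emph{good for $(x,z)$} if $g_i(x,z)\ge\gamma D$. This has probability at least $1/4$, independently for distinct $i$. So we may assume that each such pair $(x,z)$ has at least $L/8$ good indices, and that $|h_i(w)|\le\lambda$ for all $i$ and $w$.

\emph{Round 3.} Each $w\notin X$ chooses a uniformly random \emph{target} in $N(w)\cap X$. Independently, it chooses a time $\tau(w)\in[0,3L)$. For $i\in[L]$, the density of $\tau(w)$ on the intervals $[3i-3,3i-2)$, $[3i-2,3i-1)$, and $[3i-1,3i)$ is, respectively,
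\[\frac{1+h_i(w)/\lambda}{3L},\qquad\frac1{3L},\qquad\frac{1-h_i(w)/\lambda}{3L}.\]
The times are almost surely distinct. Let $\del_\theta(v)$ be the number of $w\in N(v)\setminus X$ with $\tau(w)<\theta$. We require it to be within $D^{0.6}$ of its mean whenever $\theta\in[0,3L]$ is a multiple of $1/D$. By monotonicity, it is then within $D^{0.6}+1$ of its mean for every $\theta$.

Say that $z\in S(x)\setminus X$ \emph{helps} $x\in X$ if its target is $x$ and $\tau(z)\in[3i-2,3i-1)$ for some $i$ that is good for $(x,z)$. For fixed $x$, these events are independent, and each has probability at least $1/(24M)$. So the expected number of helpers of $x$ is at least $\gamma D/(48M)\ge2\beta\sqrt D$. We also require that each $x\in X$ has at least $t$ helpers, and we keep exactly $t$ of them.

For $\theta\in[3i-2,3i-1)$, we have $\Pr(\tau(w)<\theta)=(\theta+h_i(w)/\lambda)/(3L)$. Hence
\[\mathbb E\del_\theta(v)=\frac{\theta D}{3L}+\frac1{3L\lambda}\sum_{w\in N(v)}h_i(w)+O(\sqrt D).\]
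So if $z$ helps $x$ and $\theta=\tau(z)$, then
\[\del_\theta(x)-\del_\theta(z)\ \ge\ \frac{\gamma D}{3L\lambda}-O(D^{0.6})\ >\ t.\]

Start with $f=D+1-t$ everywhere. Delete the vertices outside $X$ in order of time, with each helper saving its target, and then delete $X$. When a helper $z$ of $x$ is deleted, the last display gives $f(z)>f(x)$, since $x$ has been saved at most $t$ times. Each vertex outside $X$ has at least $t$ remaining neighbors when it is deleted, and each vertex of $X$ is saved $t$ times. So every vertex has $f\ge1$ when it is deleted. All moves are therefore legal, and Corollary~\ref{delete} applies.
\end{proof}

\section{Excluding cliques of size $\Delta^2-1$}\label{cliques}

\begin{thm}\label{clique}
If $G$ has sufficiently large maximum degree $\Delta$, then $\omega(G^2)\le\Delta^2-2$.
\end{thm}

By~\cite{HS} and~\cite{EFH}, no graph with maximum degree $\Delta>57$ and diameter two has $\Delta^2+1$ or $\Delta^2$ vertices. So Theorem~\ref{clique} follows from the next two results.

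\begin{lemma}
If $\omega(G^2)\ge\Delta^2-1$, then some graph with maximum degree $\Delta$ and diameter two has at least $\Delta^2-1$ vertices.
\end{lemma}

\begin{proof}
Let $K$ be a maximum clique of $G^2$, so $s\le2$. If $W=\emptyset$, then $G[K]$ is the desired graph. Otherwise choose $w\in W$. It is unlinked to some $x\in K$. By Lemma~\ref{rigid}(ii), $x$ is not interior, so $x$ is adjacent to some $w'\in W$. This $w'$ is distinct from $w$ and nonadjacent to it. An interior vertex is linked to all of $W$, so $s=2$ and $W=\{w,w'\}$.

By Lemma~\ref{rigid}(ii) again, every vertex of $K$ unlinked to one of $w,w'$ is adjacent to the other. So if $j(w)$ and $j(w')$ are both positive, then adding the edge $ww'$ to $G[K\cup W]$ gives the desired graph.

By symmetry, it remains to rule out $j(w)=0$. Each $v\in K$ satisfies
\begin{equation}\label{two}
p(v,w)+p(v,w')+\sum_{z\in K}\bigl(p(v,z)-1\bigr)\le2.
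\end{equation}
We claim that $p(v,w)\le1$. If $v$ is interior or adjacent to $w'$, then $p(v,w')\ge1$ and the claim follows from \eqref{two}. Otherwise $v$ is adjacent to $w$. A second path $vzw$ would then have $z\in K$ and $p(v,z)\ge2$, which contradicts \eqref{two}.

Also by \eqref{two}, the vertices $w$ and $w'$ have at most one common neighbor. So the number of paths of length at most 2 from $w$ to $K$ is
\[\Delta+\sum_{v\in N_G(w)}(\Delta-j(v))\ge\Delta^2-1=|K|.\]
These paths have distinct ends, so $w$ is linked to all of $K$, a contradiction.
\end{proof}

The last proof starts from the usual matrix equation for graphs of small defect, as in~\cite{EFH,CG,MNP}. Step~3 bounds a discriminant in much the way that Garbe~\cite{Garbe} bounds a determinant. We use Siegel's theorem~\cite{Siegel}: if $g\in\Z[x]$ has degree at least 3 and distinct roots, then $y^2=g(x)$ has finitely many integer solutions. The same holds when $g$ is a monic quadratic with distinct roots, by completing the square.

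\begin{thm}
For sufficiently large $\Delta$, no graph with maximum degree $\Delta$ and diameter two has $\Delta^2-1$ vertices.
\end{thm}

\begin{proof}
Suppose that $G$ is such a graph, and let $n=\Delta^2-1$. Then $G$ is $\Delta$-regular. Let $A$ be its adjacency matrix and $J$ the all-ones matrix, and put
\[B=A^2+A-(\Delta-1)I-J.\]
The entries of $B$ are $p(y,z)-1\ge0$, its diagonal is zero, and its row sums are 2. So $B$ is the adjacency matrix of a disjoint union of cycles, where a double edge counts as a cycle of length 2. We call these \emph{$B$-cycles}. Note that $AB=BA$, that any two vertices have at most three common neighbors, and that each vertex lies on at most three 4-cycles of $G$.

Identify each $B$-cycle of length $\ell$ with $\Z_\ell$. It supports the unit eigenvectors $e_\zeta(x)=\zeta^x/\sqrt\ell$ of $B$, where $\zeta^\ell=1$, with eigenvalues $\zeta+\zeta^{-1}$. Let $E_\mu$ be the $\mu$-eigenspace of $B$, and let $\tau(\mu)$ be the trace of $S=2A+I$ on $E_\mu$. Then $\sum_\mu\tau(\mu)=n$.

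Put $q=4\Delta-3$, so $S^2=qI+4B+4J$. Hence there are integers $a_\mu$ with
\[\tau(\mu)=a_\mu\sqrt{q+4\mu}\quad(\mu\ne2),\qquad\tau(2)=2\Delta+1+a_2\sqrt{q+8}.\]
The projection onto $E_\mu$ is $\prod_{\nu\ne\mu}(B-\nu I)/(\mu-\nu)$, where $\nu$ runs over the eigenvalues of $B$. So $\tau(\mu)\in\Q(\mu)$, and $\tau$ commutes with Galois conjugation. In particular, if $a_\mu\ne0$, then $\sqrt{q+4\mu}\in\Q(\mu)$. Let $m$ be the greatest length of a $B$-cycle.

\medskip\noindent\textbf{Step 1: All but $o(n)$ vertices lie on $B$-cycles of length $m$.}

Let $C$ and $C'$ be $B$-cycles of lengths $m$ and $\ell<m$. Since $AB=BA$, the block of $A$ with rows in $C$ and columns in $C'$ maps each $e_\zeta$ on $C'$ to a vector on $C$ that is zero or has the same eigenvalue. So each column of this block has period $\gcd(m,\ell)$. Thus if $y\in C$ is adjacent to $v\in C'$, then $v$ is also adjacent to $y+m/\pi$ for some prime $\pi$ dividing $m$.

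It follows that $y$ has at most $3\log_2m$ neighbors on shorter $B$-cycles. So the vertices on $B$-cycles of length $m$ induce a subgraph of $G$ with minimum degree $\Delta-O(\log\Delta)$. The row sums of $B$ are 2, so counting paths of length at most 2 from one vertex shows that this subgraph has $(1-o(1))\Delta^2$ vertices.

\medskip\noindent\textbf{Step 2: We have $|\tau(\mu)|\le7\dim E_\mu$ for $\mu\ne\pm2$, and $|\tau(2)+\tau(-2)|\le7(\dim E_2+\dim E_{-2})$.}

Let $M$ be the diagonal block of $A$ on a $B$-cycle of length $\ell$, viewed as a periodic function on $\Z^2$. Since $AB=BA$,
\[M(x+1,y)+M(x-1,y)=M(x,y+1)+M(x,y-1).\]
So on each parity class of $x+y$ we can write $M(x,y)=F(x-y)+F'(x+y)$. As $M$ takes at most two values, one of $F$ and $F'$ is constant on that class. On the even class $F'$ is constant, because $M(x,x)=0$ for all $x$. If $\ell$ is odd, then periodicity shows that $M$ depends only on $x-y$ on both classes.

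Thus $M=M_1+M_2$, where $M_1$ is the adjacency matrix of a circulant subgraph of $G$. Here either $M_2=0$, or else $\ell$ is even and $M_2$ is a function of $x+y$ that vanishes when $x+y$ is even.

In the circulant, any two distinct neighbors $a,b$ of 0 with $a+b\ne0$ give a 4-cycle $0,a,a+b,b$. Four neighbors would give at least four such cycles. So the circulant has degree at most 3, and $|\langle M_1e_\zeta,e_\zeta\rangle|\le3$. Summing over $y$ with $x+y$ fixed shows that $\langle M_2e_\zeta,e_\zeta\rangle=0$ unless $\zeta=\pm1$, and the values for $\zeta=1$ and $\zeta=-1$ cancel. Since $\tau(\mu)$ is the sum of $1+2\langle Me_\zeta,e_\zeta\rangle$ over the basis vectors of $E_\mu$, the claim follows.

\medskip\noindent\textbf{Step 3: The length $m$ is bounded by an absolute constant.}

Call an eigenvalue of $B$ \emph{small} if its degree over $\Q$ is less than 800. Suppose that $\mu$ has degree $N\ge800$ and that $a_\mu\ne0$. Then $\rho=\sqrt{q+4\mu}$ is an algebraic integer that generates $\Q(\mu)$. Its conjugates $\rho_1,\ldots,\rho_N$ are real, and $|\rho_i^2-q|\le8$. Let $bN$ be the number of positive conjugates minus the number of negative ones.

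Two conjugates of the same sign differ by at most $16/\sqrt q$, and two of opposite signs differ by at most $16\sqrt q$. Pairs of the first kind outnumber those of the second by $(b^2N^2-N)/2$. Since the discriminant of $\rho$ is a nonzero integer,
\[1\le\prod_{i<i'}|\rho_i-\rho_{i'}|\le16^{N^2/2}(\sqrt q)^{-(b^2N^2-N)/2}.\]
Hence $b^2\le1/N+\log16/\log\sqrt q\le1/400$. By Step~2, the sum of $\tau$ over the conjugates of $\mu$ has absolute value
\[|a_\mu|\,\Bigl|\sum_i\rho_i\Bigr|\ \le\ 7\Bigl(\frac1{20}+o(1)\Bigr)N\dim E_\mu\ \le\ \frac12N\dim E_\mu.\]

So the eigenvalues that are not small contribute at most $n/2$ to $\sum_\mu\tau(\mu)=n$. By Step~2, the eigenspaces of the small eigenvalues have total dimension at least $n/14$. On the other hand, only a finite number $m_1$ of roots of unity $\zeta$ have $\zeta+\zeta^{-1}$ of degree less than 800. By Step~1, this total dimension is at most $m_1n/m+o(n)$. Thus $m\le28m_1$.

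\medskip\noindent\textbf{Step 4: The contradiction.}

By Step~3, the eigenvalues of $B$ belong to a finite set that does not depend on $\Delta$. Suppose that $\mu$ is irrational, with conjugates $\mu_i$, and that $a_\mu\ne0$. Taking norms shows that $\prod_i(q+4\mu_i)$ is the square of an integer. By Siegel's theorem, this happens for only finitely many $q$. So for large $\Delta$ we have $a_\mu=0$ unless $\mu\in\{0,\pm1,\pm2\}$.

For large $\Delta$, at most one of these five values makes $q+4\mu$ a square. Since $\sum_\mu\tau(\mu)=n$, there is exactly one, say $q+4\mu=\rho^2$, and $a_\mu\rho=\Delta^2-2\Delta-2$. Now $4\Delta\equiv3-4\mu\pmod\rho$, so
\[0\equiv16(\Delta^2-2\Delta-2)\equiv(3-4\mu)^2-8(3-4\mu)-32\pmod\rho.\]
The last expression is odd, hence nonzero, and it is bounded. This bounds $\rho$, and therefore $\Delta$, a contradiction.
\end{proof}

We close with the limits of these results. They require $\Delta$ to be large, and they do not settle Wegner's conjecture. Question~\ref{q} remains open for $t\ge3$, although by (b) it is now a question about cliques alone. Our proof for $t=2$ depends on $B$ being a union of cycles, and we do not see how to extend Step~2 to larger defect.

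In (b), the term $\sqrt\Delta/5$ cannot be replaced by $4\Delta$. To see this, take an affine plane of order $q\ge7$ together with five of its points at infinity, and form the point--line incidence graph. Add five new vertices that form a 10-cycle with these five points. The resulting bipartite graph $G$ has $\Delta=q+2$, and in $G^2$ the points induce the join of $K_{q^2}$ and $C_5$. A clique of $G^2$ that contains a vertex other than a point has size at most $6q+1$. So $\omega(G^2)=q^2+2$, while $\chi(G^2)\ge q^2+3=\Delta^2-4\Delta+7$. We expect that this example has the right order of magnitude, so that (b) and (c) have a common strengthening.

\begin{conj}
There is a constant $c>0$ such that every graph $G$ with maximum degree $\Delta\ge3$ satisfies $\AT(G^2)\le\max\{\omega(G^2),\ \Delta^2-c\Delta\}$.
\end{conj}

\end{document}
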